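\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Frob}{\mathrm F}
\newcommand{\BC}{\mathrm{BC}_5}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks[1]
\title{The Berge pentagon in uniformities four to eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
For every $4\le r\le8$, we find the asymptotics of the largest number of
hyperedges in an $n$-vertex $r$-uniform hypergraph with no Berge cycle of
length five. This number is $(c_r+o(1))n^{3/2}$, where $c_4=2/(9\sqrt3)$,
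$c_5=1/(6\sqrt3)$ and $c_r=r^{-3/2}$ for $6\le r\le8$. For $r\ge9$, we
reduce the problem to linear hypergraphs, up to an error of $o(n^{3/2})$.
The proof passes to a finite weighted model and compares its closed walks
of lengths four and five.
\end{abstract}

\section{Introduction}
An \emph{$r$-graph} is a family of $r$-element subsets of a finite vertex
set, called \emph{hyperedges}. A \emph{Berge cycle} of length $\ell$ consists
of distinct vertices $v_1,\ldots,v_\ell$ and distinct hyperedges
$e_1,\ldots,e_\ell$ with $v_i,v_{i+1}\in e_i$, where indices are read modulo
$\ell$. We call a Berge cycle of length five a \emph{pentagon}, and write
$\ex_r(n,\BC)$ for the largest size of a pentagon-free $r$-graph on $n$
vertices. A hypergraph is \emph{linear} if any two of its hyperedges share at
most one vertex. The corresponding maximum over linear $r$-graphs is denoted
by $\ex_r^{\mathrm{lin}}(n,\BC)$.

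The problem goes back to Bollob\'as and Gy\H{o}ri \cite{BG}, who considered it
for $r=3$ alongside the problem of counting triangles in a $C_5$-free graph.
They showed that
\[
 \left(\frac1{3\sqrt3}+o(1)\right)n^{3/2}\le\ex_3(n,\BC)\le\sqrt2\,n^{3/2}+4.5n.
\]
Gy\H{o}ri and Lemons \cite{GL} proved that $\ex_r(n,\BC)=O(n^{3/2})$ for every
fixed $r$; see also Jiang and Ma \cite{JM}. Lower bounds come from a bipartite
$C_4$-free graph in which every vertex is replaced by a set and every edge by
the union of two sets. This construction from \cite{BG} has been used in higher
uniformities by Gerbner and Palmer \cite{GP} and by Gerbner, Methuku and Vizer
\cite{GMV}. It avoids pentagons when the sets have at most four vertices, and
so it shows that the order of magnitude is $n^{3/2}$ for $3\le r\le8$.

Work on the leading constant has centered on triples. Ergemlidze, Gy\H{o}ri and
Methuku lowered the upper constant for $r=3$ to $0.254$ \cite{EGM2}, and found
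the constant $1/(3\sqrt3)$ for linear $3$-graphs \cite{EGM1}. Recently Gao, He
and Yang \cite{GHY} proved that the maximum number of triangles in a $C_5$-free
graph is $(1/(3\sqrt3)+o(1))n^{3/2}$. Cui, Gy\H{o}ri, Zhang and Zhu \cite{CGZZ}
also obtained this theorem, and applied it to triple systems without short Berge
cycles. To our knowledge, the leading constant of $\ex_r(n,\BC)$ was not known
for any $r\ge4$. We find it for every $r\ge4$ to which the construction above
applies.

\begin{theorem}\label{thm:main}
For $4\le r\le8$, we have $\ex_r(n,\BC)=(c_r+o(1))n^{3/2}$, where
\[
 c_4=\frac2{9\sqrt3},\qquad c_5=\frac1{6\sqrt3},\qquad
 c_r=r^{-3/2}\quad(6\le r\le8).
\]
\end{theorem}

Replacing the vertices by sets of nearly equal sizes gives the constant
$r^{-3/2}$. This is therefore optimal for $r=6,7,8$, but not for $r=4,5$, where
one side of the bipartite graph should be left as single vertices. From
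uniformity nine onwards, the structure changes.

\begin{theorem}\label{thm:large}
Fix $r\ge9$. In a pentagon-free $r$-graph on $n$ vertices, all but $o(n^{3/2})$
hyperedges meet every other hyperedge in at most one vertex. Hence
\[
 \ex_r(n,\BC)=\ex_r^{\mathrm{lin}}(n,\BC)+o(n^{3/2})
 \le\left(\frac{\sqrt2}{r(r-1)}+o(1)\right)n^{3/2}.
\]
\end{theorem}

We do not determine the order of magnitude for $r\ge9$. In particular, we leave
open whether $\ex_r^{\mathrm{lin}}(n,\BC)=o(n^{3/2})$ in this range.

\paragraph{Overview of the proof.}
Almost every hyperedge falls into cells of at most four vertices, with large
codegrees inside cells and bounded codegrees between them. The main contribution
comes from hyperedges with two cells. For these we use the central idea of
\cite{GHY}. The large eigenvectors of a sparse graph with bounded codegrees
define a partition into boundedly many classes, and the weighted model on these
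classes inherits both the bounds on two-step walks and the scarcity of closed
five-step walks. Earlier transfers of five-cycle counts to a dense model are due
to Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV} and to Conlon, Fox,
Sudakov and Zhao \cite{CFSZ}.

In \cite{GHY}, the model is shown to be nearly bipartite. We avoid this step. If
a nonnegative symmetric matrix $A$ has spectral radius $\lambda$ and $\tr(A^5)=0$,
then $\tr(A^4)\ge2\lambda^4$, just as in the bipartite case. We compare this with
an upper bound on $\tr(A^4)$, obtained by sorting closed four-step walks according
to the cell sizes along them. A related sorting of four-step walks by orientation
appears in the bipartite estimate of \cite{CGZZ}.

The same spectral partition handles hyperedges with three or more cells. It shows
that almost all of them form a linear hypergraph, which is essentially
vertex-disjoint from the hyperedges with two cells. A count of second neighbors
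shows that this linear part is less efficient than the construction.

\paragraph{Organization and notation.}
In Section~\ref{sec:framework} we introduce cells, state four lemmas and deduce
both theorems. The lemmas are proved in Sections~\ref{sec:counts}--\ref{sec:separation},
in the order in which they are stated. Throughout, $r\ge4$ is fixed and $H$ is a
pentagon-free $r$-graph. We write $d_F(v)$ for the degree of $v$ in a hypergraph $F$
and $\Delta(F)$ for the maximum degree. The \emph{codegree} of a pair is the number
of hyperedges of $H$ containing it. The operator and Frobenius norms of a matrix
are denoted by $\|\cdot\|_{\op}$ and $\|\cdot\|_{\Frob}$.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:large}}\label{sec:framework}
We begin by dividing most hyperedges into cells. The number of cells sorts these
hyperedges into three kinds, which the main lemmas treat separately.

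\subsection{Reduction to regular hyperedges}\label{subsec:cells}
Given thresholds $5\le k\le K$, call a pair \emph{light} if its codegree is less
than $k$, and \emph{heavy} if its codegree is at least $K$. We shall often use the
following observation. Suppose that five distinct vertices are ordered cyclically,
and that those consecutive pairs which are not heavy lie in distinct hyperedges.
Then hyperedges for the heavy pairs can be chosen greedily, and $H$ contains a
pentagon.

A hyperedge is \emph{regular} if it can be partitioned into at least two nonempty
\emph{cells} so that pairs inside a cell are heavy and all its other pairs are
light. This partition is unique. By the observation, each cell has at most four
vertices.

\begin{proposition}\label{prop:cells}
For every $\epsilon>0$, there is $k_0=k_0(r,\epsilon)$ with the following property.
For every $H$, thresholds $5\le k\le K\le k_0$ can be chosen so that at most
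$3\epsilon|H|$ hyperedges are not regular.
\end{proposition}

\begin{proof}
Put $m=|H|$ and $L=\lceil r^2/\epsilon\rceil$, and consider the $L$ intervals
$[5L^i,5L^{i+1})$ with $0\le i<L$. A hyperedge contains fewer than $r^2$ pairs.
Thus for one of these intervals, say $[k,K)$, at most $\epsilon m$ hyperedges
contain a pair whose codegree lies in $[k,K)$. Discard them. Since $K=Lk$, the
number $h$ of heavy pairs satisfies $h\le r^2m/(2K)\le\epsilon m/(2k)$.

Next consider the hyperedges containing vertices $x,y,z$ such that $xy,xz$ are
heavy and $yz$ is light. Choose one such triple in each. For fixed $x$, let $J_x$
be the graph of chosen pairs $yz$, on the set of vertices forming a heavy pair with
$x$. Distinct edges of $J_x$ were chosen in distinct hyperedges, so a path with
three edges in $J_x$ would form a pentagon with $x$. The components of $J_x$ are
therefore stars and triangles, and $e(J_x)\le|V(J_x)|$. Each edge of $J_x$ was chosen
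fewer than $k$ times. Summing over $x$, we find at most $2hk\le\epsilon m$ such
hyperedges, and we discard them too.

In each remaining hyperedge, the heavy pairs form disjoint cliques and the other
pairs are light. The hyperedge is regular unless all its pairs are heavy, which
forces $r=4$. Suppose that two hyperedges $\{x,y,z,z'\}$ and $e$ of this kind both
contain $x$ and $y$. Choose $w\in e\setminus\{x,y,z,z'\}$. Then $x,z,z',y,w$ is a
cycle of five heavy pairs, which is impossible. So these hyperedges share no pairs,
and there are at most $h\le\epsilon m$ of them.
\end{proof}

We distinguish three kinds of regular hyperedges. One with exactly two cells is
\emph{split}, and a pair with one vertex in each of its cells is a \emph{cross pair}
of it. One in which every pair has codegree one is \emph{isolated}. All other regular
hyperedges are \emph{exceptional}. Thus an exceptional hyperedge has at least three
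cells and contains a pair of codegree at least two. Split hyperedges exist only when
$r\le8$.

\subsection{The main lemmas}\label{subsec:lemmas}
Our first lemma bounds the sum of the squared degrees. Part~(i) will also bound the
number of isolated hyperedges.

\begin{lemma}\label{lem:counts}
The following hold.
\begin{enumerate}
\item[(i)] If $p\ge3$ and $F$ is a linear pentagon-free $p$-graph on $n$ vertices, then
\[
 \sum_vd_F(v)^2\le\frac{2n^2}{(p-1)^2}+O_p(|F|)
 \quad\text{and}\quad |F|\le\frac{\sqrt2}{p(p-1)}\,n^{3/2}+O_p(n).
\]
\item[(ii)] If $\mathcal R$ is a family of regular hyperedges on $n$ vertices, then
$\sum_vd_{\mathcal R}(v)^2=O_{r,k}(n^2)$. If all members of $\mathcal R$ are split,
the implied constant is absolute.
\end{enumerate}
\end{lemma}

Part~(ii) and Cauchy--Schwarz give $|\mathcal R|=O(n^{3/2})$. Part~(ii) also shows
that the number of members of $\mathcal R$ containing a vertex of degree greater than
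$C\sqrt n$ is at most
\begin{equation}\label{eq:high}
 \frac1{C\sqrt n}\sum_vd_{\mathcal R}(v)^2=O(n^{3/2}/C).
\end{equation}

Now let $4\le r\le8$, and let $\mathcal E$ be a family of split hyperedges on a set $V$
of $n$ vertices. Write $\bar s=r-s$, and let $S=\{s:1\le s,\bar s\le4\}$ be the set of
possible cell sizes. An \emph{arc} $e$ is a member of $\mathcal E$ together with an
ordering of its cells as a \emph{tail} $e^-$ and a \emph{head} $e^+$. For $s\in S$, let
$M_s$ be the matrix on $V$ in which $M_s(x,y)$ counts the arcs $e$ with $|e^-|=s$,
$x\in e^-$ and $y\in e^+$. Reversing arcs shows that $M_s^{\mathsf T}=M_{\bar s}$.

The \emph{averaging projection} $P$ of a partition replaces a function by its mean on
each class. Given a partition of $V$, define
\[
 X_s=\frac{PM_sP}{\sqrt n},\qquad D_s=X_s\one,\qquad
 T(s_1,s_2,s_3,s_4)=\tr(X_{s_1}X_{s_2}X_{s_3}X_{s_4}).
\]
The matrices $X_s$ are nonnegative and constant on each pair of classes, and they form
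our weighted model. For functions on $V$, we use the normalized inner product
$\langle f,g\rangle=\frac1n\sum_vf(v)g(v)$.

\begin{lemma}\label{lem:model}
Let $C,\tau>0$, and let $n$ be sufficiently large in terms of $C$ and $\tau$. If
$\Delta(\mathcal E)\le C\sqrt n$, then $V$ has a partition with the following properties.
\begin{enumerate}
\item[(i)] The matrix $X=\sum_sX_s$ satisfies $\tr(X^5)\le\tau$.
\item[(ii)] For all $s_1,s_4\in S$,
\begin{equation}\label{eq:model}
 \sum_{s_2,s_3\in S}\frac{\bar s_1}{\min\{\bar s_1,s_2\}\,\bar s_2}\,T(s_1,s_2,s_3,s_4)
 \le\langle D_{s_1},D_{\bar s_4}\rangle+\tau.
\end{equation}
\end{enumerate}
\end{lemma}

These two properties of the model are enough to give the sharp bound for split hyperedges.

\begin{lemma}\label{lem:split}
Let $4\le r\le8$. A family of split hyperedges on a set of $n$ vertices has at most
$(c_r+o(1))n^{3/2}$ members, where the error term depends only on $r$ and $n$.
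\end{lemma}

The last lemma disposes of exceptional hyperedges and separates the other two kinds.

\begin{lemma}\label{lem:separation}
Fix $r,k,C$, and let $\mathcal R$ be a family of regular hyperedges on $n$ vertices with
$\Delta(\mathcal R)\le C\sqrt n$.
\begin{enumerate}
\item[(i)] The number of exceptional members of $\mathcal R$ is $o(n^{3/2})$.
\item[(ii)] If $\mathcal E$ and $\mathcal I$ consist of the split and the isolated members
of $\mathcal R$, respectively, then $\sum_vd_{\mathcal E}(v)d_{\mathcal I}(v)=o(n^2)$.
\end{enumerate}
Both estimates are uniform in $H$ and $\mathcal R$.
\end{lemma}

\subsection{The bounds on the number of hyperedges}\label{subsec:proof}
We first give the construction. For $r=4,5,6,7,8$, take
\[
 (a,b)=(3,1),\ (4,1),\ (3,3),\ (4,3),\ (4,4),
\]
respectively. Let $(x,y)=(2n/9,n/3)$ for $r=4$, $(x,y)=(n/6,n/3)$ for $r=5$, and $x=y=n/r$
otherwise. Then $ax+by=n$, $x\le y$ and $x\sqrt y=c_rn^{3/2}$. Take a projective plane of
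the largest prime order for which there are at most $y$ points. Keep all its points and
$(1-o(1))x\le x$ of its lines. The resulting incidence graph has girth at least six and
$(1-o(1))x\sqrt y$ edges. Replace the lines by $a$-sets and the points by $b$-sets, all
disjoint, and replace each incidence by the union of its two sets.

In a pentagon of this $r$-graph, the steps between different sets would form a closed trail
of length at most five in the incidence graph. That trail must be empty, so the five vertices
would lie in one set. This is impossible as $a,b\le4$, and the lower bound in
Theorem~\ref{thm:main} follows.

\begin{proof}[Proofs of the upper bounds]
Let $H$ have $n$ vertices. Proposition~\ref{prop:cells} with $\epsilon=1/6$ and
Lemma~\ref{lem:counts}(ii) give $|H|=O_r(n^{3/2})$. Now fix any $\epsilon>0$, and choose
thresholds by Proposition~\ref{prop:cells}. Discard the hyperedges that are not regular.
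By \eqref{eq:high}, there is $C=C(r,\epsilon)$ such that discarding at most $\epsilon n^{3/2}$
further hyperedges makes the maximum degree at most $C\sqrt n$. Finally, discard the
exceptional hyperedges. If $\mathcal E$ and $\mathcal I$ are the remaining split and isolated
hyperedges, then Lemma~\ref{lem:separation}(i) gives
\begin{equation}\label{eq:total}
 |H|\le|\mathcal E|+|\mathcal I|+O_r(\epsilon n^{3/2})+o(n^{3/2}).
\end{equation}
The family $\mathcal I$ is linear. When $r\ge9$, the family $\mathcal E$ is empty. Since
$\epsilon$ is arbitrary, \eqref{eq:total} and Lemma~\ref{lem:counts}(i) prove
Theorem~\ref{thm:large}.

Let $r\le8$. Put $V_1=\{v:d_{\mathcal E}(v)\ge d_{\mathcal I}(v)\}$, and let $V_2$ be its
complement. Discard the members of $\mathcal I$ meeting $V_1$ and the members of $\mathcal E$
meeting $V_2$. By Lemma~\ref{lem:separation}(ii), their number is at most
\[
 \sum_v\min\{d_{\mathcal E}(v),d_{\mathcal I}(v)\}
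 \le\Bigl(n\sum_vd_{\mathcal E}(v)d_{\mathcal I}(v)\Bigr)^{1/2}=o(n^{3/2}).
\]
Apply Lemma~\ref{lem:split} on $V_1$ and Lemma~\ref{lem:counts}(i) on $V_2$. Since
$\sqrt2/(r(r-1))<c_r$ for $4\le r\le8$, we obtain
\[
 |\mathcal E|+|\mathcal I|\le c_r\bigl(|V_1|^{3/2}+|V_2|^{3/2}\bigr)+o(n^{3/2})
 \le(c_r+o(1))n^{3/2}.
\]
Substituting in \eqref{eq:total} and letting $\epsilon\to0$ proves Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Lemma~\ref{lem:counts}}\label{sec:counts}
Both parts are proved by counting walks of length two. The two propositions on split
hyperedges in this section will be needed again for the weighted model.

\subsection{Second neighborhoods in linear hypergraphs}
For $p=3$, the estimate below follows from the neighborhood counts in \cite{EGM1}, whose
argument we adapt. We use the Erd\H{o}s--Gallai theorem \cite{EG}: a graph on $N$ vertices
with no path of length $\ell$ has at most $(\ell-1)N/2$ edges.

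\begin{proof}[Proof of Lemma~\ref{lem:counts}(i)]
Write $d=d_F$, and let $N(v)$ be the set of the $(p-1)d(v)$ other vertices that share a
hyperedge with $v$. Each of them shares exactly one hyperedge with $v$.

Consider the hyperedges that avoid $v$ and have at least two vertices in $N(v)$. Choose one
pair inside $N(v)$ from each. Suppose that the chosen pairs contain a path
$u_0,u_1,\ldots,u_{3(p-1)}$. The $p$ vertices $u_{3i}$ cannot all lie in one hyperedge with $v$.
So for some $i$, the pairs $vu_{3i}$ and $vu_{3i+3}$ lie in different hyperedges, and we get a
pentagon. By the Erd\H{o}s--Gallai theorem, there are thus only $O_p(d(v))$ hyperedges of the kind
considered. In a Berge triangle of a linear hypergraph, the hyperedge opposite a vertex $v$ is of
this kind. It follows that $F$ has $O_p(|F|)$ Berge triangles.

Let $\mathcal G_v$ consist of the hyperedges $g$ that avoid $v$ and have exactly one vertex $y(g)$
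in $N(v)$. Let $f(g)$ be the hyperedge containing $v$ and $y(g)$. We have shown that
\begin{equation}\label{eq:layer}
 \sum_{y\in N(v)}d(y)\le|\mathcal G_v|+O_p(d(v)).
\end{equation}
Remove $g$ from $\mathcal G_v$ if it meets, outside $N(v)$, another member $g'$ with $f(g')=f(g)$.
Call the remaining family $\mathcal G'_v$. For a removed $g$, the hyperedges $f(g),g,g'$ form a
Berge triangle, and $v\in f(g)$. Hence $\sum_v|\mathcal G_v\setminus\mathcal G'_v|=O_p(|F|)$.

For $z\notin N(v)$, let $\mu(z)$ count the members of $\mathcal G'_v$ containing $z$. These members
have distinct values of $f$. Suppose that some $g\in\mathcal G'_v$ has distinct vertices
$z,z'\notin N(v)$ with $\mu(z)\ge3$ and $\mu(z')\ge2$. In $\mathcal G'_v\setminus\{g\}$, choose $g''$
through $z'$, and then $g'$ through $z$ with $f(g')\ne f(g'')$. The vertices $v,y(g'),z,z',y(g'')$ and
the hyperedges $f(g'),g',g,g'',f(g'')$ form a pentagon. Therefore, among the $p-1$ vertices of
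$g\setminus N(v)$, either all have $\mu\le2$ or at most one has $\mu>1$. In both cases,
\[
 \sum_{z\in g\setminus N(v)}\frac1{\mu(z)}\ge\min\Bigl\{\frac{p-1}2,\,p-2\Bigr\}=\frac{p-1}2.
\]
Summing over $g$ gives $|\mathcal G'_v|\le2n/(p-1)$. Now sum \eqref{eq:layer} over $v$. The left side
becomes $(p-1)\sum_yd(y)^2$, which proves the first assertion. The second follows from
$\sum_yd(y)^2\ge p^2|F|^2/n$.
\end{proof}

\subsection{Short walks between cells}
The heavy pairs in a split hyperedge let us cross it in one, two or three steps. This rules out all
short alternative routes between its cells.

\begin{proposition}\label{prop:walk}
Let $e$ be a split hyperedge. Call a pair \emph{admissible} if it is heavy or is a cross pair of a split
hyperedge other than $e$. No walk of at most four admissible steps joins the two cells of $e$. In
particular, no pair is a cross pair of two split hyperedges.
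\end{proposition}

\begin{proof}
Suppose otherwise, and take a shortest such walk, with ends $x$ and $y$. It is a path, and its internal
vertices lie outside $e$. To each step that is not heavy, assign a split hyperedge other than $e$ of which
it is a cross pair. Every pair inside such a hyperedge is admissible. So no hyperedge is assigned twice, or
we could shorten the path.

If the path has one step, then $xy$ is light and is a cross pair of some $f\ne e$. Choose $w\in f\setminus e$
and use the path $x,w,y$ instead. One of its steps is heavy, and we assign $f$ to the other. In all cases we
now have a path of length $\ell\in\{2,3,4\}$.

Since $r\ge4$, we can choose $4-\ell$ vertices in $e\setminus\{x,y\}$. Return from $y$ to $x$ through these
vertices, visiting those in the cell of $y$ first. This takes $5-\ell$ steps. One of them is a cross pair,
to which we assign $e$, and the others are heavy. We have found a pentagon.
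\end{proof}

\begin{proposition}\label{prop:unique}
Let $\Lambda$ be a set of vertices in which every pair is heavy, and let $z$ be a vertex. There is at most one
ordered pair $(f,g)$ of arcs on distinct split hyperedges such that
\[
 \Lambda\cap f^-\ne\varnothing,\qquad f^+\cap g^-\ne\varnothing,\qquad z\in g^+.
\]
\end{proposition}

\begin{proof}
Let $(f,g)$ and $(f',g')$ be such pairs. Choose $x\in\Lambda\cap f^-$ and $y\in f^+\cap g^-$, and choose $x',y'$
in the same way for $(f',g')$. The walk $x,y,z,y',x'$ uses cross pairs of $f,g,g',f'$. Either $x'=x$, or one
heavy step closes the walk. By Proposition~\ref{prop:walk}, no hyperedge occurs exactly once among $f,g,g',f'$.
Thus $f',g'$ lie on the same two hyperedges as $f,g$.

Suppose that $f'$ lies on the hyperedge of $g$. Then this hyperedge contains both $y$ and $x'$. After omitting
repeated vertices, $y,x',x$ is a walk from $f^+$ to $f^-$ forbidden by Proposition~\ref{prop:walk}. So $f'$ lies
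on the hyperedge of $f$, and $g'$ on that of $g$. The set $\Lambda$ meets only one cell of $f$, and $z$ lies in
only one cell of $g$. Hence $f'=f$ and $g'=g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counts}(ii)]
First let $d$ be the degree function of a family of split hyperedges. Given a vertex $y$ and an ordered pair of
distinct members containing it, orient them as arcs $f,g$ with $y\in f^+\cap g^-$. Choose $x\in f^-$ and $z\in g^+$.
By Proposition~\ref{prop:unique} with $\Lambda=\{x\}$, the pair $(x,z)$ determines $(f,g)$, and then there are at
most four choices for $y$. Thus $\sum_yd(y)(d(y)-1)\le4n^2$, and so $\sum_yd(y)^2=O(n^2)$.

Now consider the members of $\mathcal R$ with at least three cells, and number the vertices of each. For fixed
$i\le r$, select in each member a triple that contains its $i$th vertex and meets three cells. All pairs in these
triples are light, so each triple shares a pair with fewer than $3k$ others. Greedy coloring divides the triples
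into at most $3k$ linear $3$-graphs. These are pentagon-free, because their triples lie in distinct hyperedges of
$H$. The degree function of the members under consideration is at most the sum of the degree functions of these
$3$-graphs, taken over all $i$. There are at most $3kr$ summands, and part~(i) applies to each.
\end{proof}

\section{Proof of Lemma~\ref{lem:model}}\label{sec:model}
We first state the spectral partition in a form that also serves in Section~\ref{sec:separation}. Its proof is the
eigenvector argument of \cite[Section~4]{GHY}.

\begin{proposition}\label{prop:partition}
For all $C,\eta>0$, there is $q=q(C,\eta)$ with the following property. Let $N$ be a real matrix with at most $n$
columns, and suppose that in each row of $N^{\mathsf T}N$ the squares of the entries sum to at most $Cn$. Then the
columns have a partition into at most $q$ classes whose averaging projection satisfies
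$\|N(I-P)\|_{\op}\le\eta\sqrt n$.
\end{proposition}

\begin{proof}
Put $G=N^{\mathsf T}N$, $\gamma=\eta^2/2$ and $\ell=\gamma^2/C$. Choose an eigenbasis of $G$ that is orthonormal in
the Euclidean norm. The squares of the eigenvalues sum to at most $Cn^2$. So at most $C/\gamma^2$ eigenvalues exceed
$\gamma n$, and these sum to at most $Cn/\gamma$. If $f$ is a basis vector with eigenvalue $\lambda>\gamma n$, then
Cauchy--Schwarz gives
\[
 |f(x)|=\frac{|(Gf)(x)|}{\lambda}\le\frac{\sqrt C}{\gamma\sqrt n}.
\]
Cut this range of values into intervals of length at most $\ell/\sqrt n$. Group the columns according to the intervals
containing their entries in all these vectors. The number of classes is bounded in terms of $C$ and $\eta$, and each of
these vectors satisfies $\|f-Pf\|_2\le\ell$. Treating the small and the large eigenvalues separately, we get
\[
 \|N(I-P)\|_{\op}^2=\|(I-P)G(I-P)\|_{\op}\le\gamma n+\ell\,\frac{Cn}{\gamma}=\eta^2n.\qedhere
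\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Implied constants in this proof depend only on $C$. Put $\Delta=\Delta(\mathcal E)$, $M=\sum_sM_s$, $B_s=M_s/\sqrt n$ and
$B=M/\sqrt n$. By Proposition~\ref{prop:walk}, $M$ is the adjacency matrix of the graph of cross pairs of $\mathcal E$, and
each step in this graph belongs to a unique arc. The row sums of $M$ are at most $4\Delta$.

Write $M^2=M'+M''$, where $M'$ counts the two-step walks using distinct hyperedges and $M''$ counts those using one hyperedge
twice. Every entry of $M'$ is at most $4$ by Proposition~\ref{prop:unique}, and every row sum of $M''$ is at most $16\Delta$.
Thus the squares of the entries in a row of $M^2$ sum to $O(n)$. It follows that
\begin{equation}\label{eq:norms}
 \|B_s\|_{\op}=O(1),\qquad\|B_sB_{s'}\|_{\Frob}\le\|B^2\|_{\Frob}=O(1).
\end{equation}

Let $\eta>0$ be small in terms of $C$ and $\tau$. Stack the matrices $M_s$ on top of each other to form $N$. Then
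$0\le N^{\mathsf T}N\le M^2$ entrywise, so Proposition~\ref{prop:partition} applies. We obtain classes $V_1,\ldots,V_q$, with
$q$ bounded in terms of $C$ and $\eta$, such that $\|B_s(I-P)\|_{\op}\le\eta$ for all $s$. Taking transposes also gives
$\|(I-P)B_s\|_{\op}\le\eta$, whence
\begin{equation}\label{eq:approx}
 \|B_s-X_s\|_{\op}\le2\eta.
\end{equation}
For large $n$, we also have
\begin{equation}\label{eq:frob}
 \|X_s\|_{\Frob}^2\le\|PB\|_{\Frob}^2
 =\frac1n\sum_i\frac1{|V_i|}\sum_{x,z\in V_i}M^2(x,z)
 \le4+\frac{16q\Delta}{n}\le5.
\end{equation}

To prove (i), consider a closed five-step walk of cross pairs. By Proposition~\ref{prop:walk}, no hyperedge supplies exactly one
of its steps. The walk therefore lies in the union of two intersecting, possibly equal, members of $\mathcal E$. There are at most
$n\Delta^2$ such pairs of members, so $\tr(B^5)=O(n^{-1/2})$.

The Schatten $4$-norm of $B$ is $\|B^2\|_{\Frob}^{1/2}$, and that of $X=PBP$ is no larger. Replace the five factors $B$ by $X$ one at
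a time. H\"older's inequality for Schatten norms, with exponents $\infty,4,4,4,4$, gives
\[
 |\tr(X^5)-\tr(B^5)|\le5\|B-X\|_{\op}\|B^2\|_{\Frob}^2=O(\eta).
\]
This proves (i).

For (ii), expand the difference $\tr(B_{s_1}B_{s_2}B_{s_3}X_{s_4})-T(s_1,s_2,s_3,s_4)$ as
\[
\begin{aligned}
 &\tr\bigl((B_{s_1}-X_{s_1})B_{s_2}B_{s_3}X_{s_4}\bigr)
 +\tr\bigl(X_{s_1}(B_{s_2}-X_{s_2})B_{s_3}X_{s_4}\bigr)\\
 &\qquad+\tr\bigl(X_{s_1}X_{s_2}(B_{s_3}-X_{s_3})X_{s_4}\bigr).
\end{aligned}
\]
In the first term, bound $B_{s_2}B_{s_3}$ and $X_{s_4}$ in the Frobenius norm. In the other two, do this for $X_{s_1}$ and $X_{s_4}$.
Bound all remaining factors in the operator norm. By \eqref{eq:norms}--\eqref{eq:frob}, each term is $O(\eta)$. Up to an error of
$O(\eta)$, the left side of \eqref{eq:model} is therefore
\begin{equation}\label{eq:real}
 n^{-3/2}\sum_{s_2,s_3}\frac{\bar s_1}{\min\{\bar s_1,s_2\}\,\bar s_2}
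 \sum_{w,x,y,z}M_{s_1}(w,x)M_{s_2}(x,y)M_{s_3}(y,z)X_{s_4}(z,w).
\end{equation}
In a nonzero term, let $e,f,g$ be the arcs of the steps $wx,xy,yz$.

First consider the terms in which $f$ and $g$ lie on the same hyperedge. There are $O(\Delta^2)=O(n)$ such walks from each $w$. If
$w\in V_j$, then $X_{s_4}(z,w)\le4C/|V_j|$ for every $z$. These terms thus contribute $O(q/\sqrt n)$ to \eqref{eq:real}.

For the other terms, fix $e$, $w$ and $z$. Proposition~\ref{prop:unique} with $\Lambda=e^+$ leaves at most one choice of $(f,g)$ over
all $s_2,s_3$. This choice gives
\[
 |e^+\cap f^-|\,|f^+\cap g^-|\le\min\{\bar s_1,s_2\}\,\bar s_2
\]
pairs $(x,y)$. Hence these terms contribute at most
\[
 n^{-3/2}\sum_{e:\,|e^-|=s_1}\ \sum_{w\in e^-}\bar s_1\sum_zX_{s_4}(z,w)
 =\langle B_{s_1}\one,D_{\bar s_4}\rangle=\langle D_{s_1},D_{\bar s_4}\rangle.
\]
The last equality holds because $D_{\bar s_4}$ is constant on each class and $PB_{s_1}\one=D_{s_1}$. The total error is
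$O(\eta+q/\sqrt n)$, which is less than $\tau$ for small $\eta$ and large $n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:split}}\label{sec:split}
We combine the matrices $X_s$ into one symmetric matrix $A$ and estimate $\tr(A^4)$ from both sides. The two parts of
Lemma~\ref{lem:model} supply the two estimates.

The weights are defined as follows. Let $\rho_s=1$, except that $\rho_2=\rho_4=\sqrt{8/9}$ when $r=6$. Let $\pi_s$ equal $1$, $1/2$ or
$0$ according as $s<r/2$, $s=r/2$ or $s>r/2$, except that $\pi_3=5/7$ and $\pi_4=2/7$ when $r=7$. Then $\rho_{\bar s}=\rho_s$ and
$\pi_s+\pi_{\bar s}=1$. Put
\[
 \omega_s=\frac{\rho_s}{s\bar s},\qquad
 \gamma_s=\frac{\pi_s\rho_s\omega_s}{\bar s},\qquad
 \sigma_s=\rho_s\bigl(\sqrt{\theta-\gamma_s}+\sqrt{\theta-\gamma_{\bar s}}\bigr),
\]
with $\theta$ as in the table below. The last column lists $\sigma_s=\sigma_{\bar s}$ for $s\le r/2$.
\[
\renewcommand{\arraystretch}{1.5}
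\begin{array}{c|c|c|l|c|l}
 r&S&\theta&\gamma_s\ (s\in S)&\theta/(2c_r)&\sigma_s\\\hline
 4&1,2,3&\frac4{27}&\frac19,\ \frac1{16},\ 0&\frac1{\sqrt3}&\frac1{\sqrt3},\ \sqrt{37/108}\\
 5&1,2,3,4&\frac1{12}&\frac1{16},\ \frac1{18},\ 0,\ 0&\frac{\sqrt3}4&\frac{\sqrt3}4,\ \frac{1+\sqrt3}6\\
 6&2,3,4&\frac1{27}&\frac1{36},\ \frac1{54},\ 0&\frac{\sqrt6}9&\frac{\sqrt6}9,\ \frac{\sqrt6}9\\
 7&3,4&\frac1{42}&\frac5{336},\ \frac1{126}&\frac{\sqrt7}{12}&\frac{\sqrt7}{12}\\
 8&4&\frac1{64}&\frac1{128}&\frac{\sqrt2}8&\frac{\sqrt2}8
\end{array}
\]
In every case,
\begin{equation}\label{eq:table}
 \gamma_s<\theta\quad\text{and}\quad\sigma_s\ge\frac{\theta}{2c_r}\qquad(s\in S).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $\mathcal E$ be the family. By \eqref{eq:high}, it suffices to prove the bound when $\Delta(\mathcal E)\le C\sqrt n$, for each fixed
$C$. Fix $0<\tau<1$, and take the partition given by Lemma~\ref{lem:model}. Define
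\[
 A=\sum_s\omega_sX_s,\qquad\psi_s=\omega_sD_s,\qquad\psi=\sum_s\psi_s=A\one,\qquad
 U_s=\langle\psi_s,\psi\rangle,\qquad U=\sum_sU_s.
\]
The matrix $A$ is symmetric and nonnegative, and $U=\langle\psi,\psi\rangle$.

\medskip\noindent
\emph{Claim 1.} We have $\tr(A^4)\ge2U^2-2\tau^{4/5}$.

\begin{proof}[Proof of Claim~1]
Let $\lambda$ be the largest eigenvalue of $A$. By the Perron--Frobenius theorem, every eigenvalue $\lambda_i$ has $|\lambda_i|\le\lambda$.
Since $\langle\one,\one\rangle=1$, this gives $U\le\lambda^2$. The claim is trivial if $\lambda\le\tau^{1/5}$, so assume otherwise. As
$0\le A\le X$ entrywise, Lemma~\ref{lem:model}(i) gives $\tr(A^5)\le\tau$. Consequently,
\[
 \lambda\sum_{\lambda_i<0}\lambda_i^4\ge\sum_{\lambda_i<0}|\lambda_i|^5\ge\lambda^5-\tau.
\]
Thus $\tr(A^4)\ge2\lambda^4-\tau/\lambda\ge2U^2-\tau^{4/5}$.
\end{proof}

\medskip\noindent
\emph{Claim 2.} We have $\tr(A^4)\le2\sum_s\gamma_sU_s+O(\tau)$.

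\begin{proof}[Proof of Claim~2]
For $\mathbf s=(s_1,s_2,s_3,s_4)\in S^4$, put $\alpha(\mathbf s)=\omega_{s_1}\omega_{s_2}\omega_{s_3}\omega_{s_4}T(\mathbf s)$. These numbers
are nonnegative and sum to $\tr(A^4)$. Multiply \eqref{eq:model} by $\gamma_{s_1}\omega_{s_1}\omega_{s_4}$ and sum over $s_1,s_4$. We get
\begin{equation}\label{eq:phi}
 \sum_{\mathbf s}\alpha(\mathbf s)\varphi(\mathbf s)\le\sum_s\gamma_sU_s+O(\tau),
\end{equation}
where
\[
 \varphi(\mathbf s)=\frac{\gamma_{s_1}\bar s_1}{\omega_{s_2}\omega_{s_3}\min\{\bar s_1,s_2\}\,\bar s_2}
 =\pi_{s_1}\frac{\omega_{s_1}}{\omega_{s_3}}\,\kappa(\bar s_1,s_2),\qquad
 \kappa(a,b)=\frac{\rho_a}{\rho_b}\max\Bigl\{1,\frac ba\Bigr\}.
\]
The value $\alpha(\mathbf s)$ is unchanged by cyclic shifts of $\mathbf s$ and by the reversal
$\mathbf s\mapsto(\bar s_4,\bar s_3,\bar s_2,\bar s_1)$. We may therefore replace $\varphi$ in \eqref{eq:phi} by its average over these eight
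symmetries. With indices modulo four, this average is
\[
 \frac18\sum_{i=1}^4\frac{\omega_{s_i}}{\omega_{s_{i+2}}}
 \Bigl(\pi_{s_i}\kappa(\bar s_i,s_{i+1})+\pi_{\bar s_i}\kappa(s_i,\bar s_{i-1})\Bigr).
\]
It remains to show that it is at least $1/2$.

The eight coefficients $\pi_{s_i},\pi_{\bar s_i}$ sum to four. Apply the weighted arithmetic--geometric mean inequality with these coefficients.
The ratios $\omega_{s_i}/\omega_{s_{i+2}}$ all receive the same exponent, and their product is one. The average is thus at least
\[
 \frac12\prod_{i=1}^4\Gamma(\bar s_i,s_{i+1})^{1/4},\qquad\text{where}\quad
 \Gamma(a,b)=\kappa(a,b)^{1-\pi_a}\kappa(b,a)^{1-\pi_b}.
\]
The function $\Gamma$ is symmetric, and $\Gamma(a,b)\ge1$ whenever $\rho_a=\rho_b$. The remaining cases occur only for $r=6$. There, with
$\rho=\sqrt{8/9}$, we have $\Gamma(2,3)=\rho^{-1/2}>1$ and $\Gamma(4,3)=\sqrt{4\rho/3}>1$.
\end{proof}

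The two claims give $U^2\le\sum_s\gamma_sU_s+O(\tau^{4/5})$. Since $U^2\ge\theta U-\theta^2/4$, it follows that
\[
 \sum_s(\theta-\gamma_s)U_s\le\frac{\theta^2}4+O(\tau^{4/5}).
\]
Apply Cauchy--Schwarz over all pairs $(s,v)$ with $\psi(v)>0$. This gives
\begin{equation}\label{eq:cs}
\begin{aligned}
 \sum_s\sqrt{\theta-\gamma_s}\,\langle\psi_s,\one\rangle
 &\le\Bigl(\sum_s(\theta-\gamma_s)U_s\Bigr)^{1/2}
 \Bigl(\frac1n\sum_{v:\,\psi(v)>0}\sum_s\frac{\psi_s(v)}{\psi(v)}\Bigr)^{1/2}\\
 &\le\frac\theta2+O(\tau^{4/5}).
\end{aligned}
\end{equation}
If $m_s$ arcs have a tail of size $s$, then the entries of $M_s$ sum to $s\bar sm_s$. Hence $\langle\psi_s,\one\rangle=\rho_sm_s/n^{3/2}$. The two
arcs of a hyperedge with cell sizes $s,\bar s$ therefore contribute $\sigma_s/n^{3/2}$ to the left side of \eqref{eq:cs}. By \eqref{eq:table}, we
conclude that $|\mathcal E|\le(c_r+O(\tau^{4/5}))n^{3/2}$. Letting $\tau\to0$ finishes the proof.
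\end{proof}

\section{Proof of Lemma~\ref{lem:separation}}\label{sec:separation}
We first show that a pentagon must appear when many vertices have large degree both in a $C_4$-free graph and in a suitable linear hypergraph. We then
find these two structures inside any counterexample to the lemma.

\subsection{A criterion for finding a pentagon}
The pentagon will take two steps in the graph and three in the hypergraph. Gishboliner, Shapira and Wigderson \cite{GSW} found five-cycles of this shape
in dense graphs with many edge-disjoint triangles, by working with the triangles that meet the neighborhood of one vertex. In our sparse setting, a class
of the spectral partition takes the place of that vertex.

Let $Y,U,W,Z$ be disjoint sets with at most $n$ vertices in total. Let $G$ be a bipartite graph between $Y$ and $U$. Let $F$ be a linear hypergraph, each of
whose hyperedges consists of one vertex of $Y$, one vertex of $W$, and one or two vertices of $Z$. Two vertices are \emph{adjacent} if they lie in a common
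member of $F\cup G$. A vertex $w\in W$ \emph{links} $y\in Y$ to $z\in Z$ if the pairs $yw$ and $wz$ lie in distinct members of $F$.

\begin{proposition}\label{prop:pentagon}
Fix $C\ge1$ and $\beta>0$, and let $n$ be sufficiently large. Suppose that $F$ and $G$ have maximum degree at most $C\sqrt n$ and satisfy the following.
\begin{enumerate}
\item[(a)] The hypergraph $F\cup G$ is pentagon-free.
\item[(b)] For distinct $u\in U$ and $v\in U\cup W\cup Z$, at most one vertex of $Y$ is adjacent to both.
\item[(c)] If distinct $f,g\in F$ have the same vertex in $W$, and $y$ is the vertex of $f$ in $Y$, then for some $z\in g\cap Z$ at most two vertices link
$y$ to $z$.
\end{enumerate}
Then $\sum_{y\in Y}d_F(y)d_G(y)<\beta n^2$.
\end{proposition}

\begin{proof}
For $z\in Z$, let $A_z$ be the set of vertices of $Y$ adjacent to $z$, and let $L_z$ be the set of those linked to $z$. Let $S_z\subseteq U$ be the
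neighborhood of $A_z$ in $G$. We estimate the number $e_G(L_z,S_z)$ of edges between $L_z$ and $S_z$ in two ways.

Take such an edge $yu$, a neighbor $y'\in A_z$ of $u$, and a vertex $w$ linking $y$ to $z$. Suppose that $y'\ne y$. The members of $F$ containing $zy'$ and $yw$
are then distinct. The members containing $zy'$ and $wz$ are also distinct, since otherwise $y$ and $y'$ would both be adjacent to $u$ and $w$, contrary to (b).
So $z,y',u,y,w$ gives a pentagon, contrary to (a). Thus $y\in A_z$, and
\begin{equation}\label{eq:upper}
 \sum_ze_G(L_z,S_z)\le\sum_z|A_z|\,C\sqrt n\le C^2n^2.
\end{equation}

Now suppose that the conclusion fails, and put $\delta=\beta/(2C^2)$. Let $Y^*$ consist of the vertices of $Y$ with degree at least $\delta\sqrt n$ in both $F$ and
$G$. The other vertices contribute at most $\delta Cn^2\le\beta n^2/2$ to the sum, so $|Y^*|\ge\delta n$. Set
\[
 \delta_1=\frac{\delta^4}{72},\qquad\delta_2=\frac{\delta\delta_1}2,\qquad
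 \eta=\frac{\delta^2\delta_1\delta_2^3}{32}.
\]
Let $N$ be the $Y\times U$ adjacency matrix of $G$. By (b), the off-diagonal entries of $N^{\mathsf T}N$ are at most one, and its diagonal entries are at most
$C\sqrt n$. Proposition~\ref{prop:partition} gives a partition $U_1,\ldots,U_q$ of $U$, with $q$ bounded in terms of $C$ and $\beta$, such that
$\|N(I-P)\|_{\op}\le\eta\sqrt n$. By (b) again, $|S_z\cap U_j|=e_G(A_z,U_j)$. Replacing $N$ by $NP$ therefore gives
\begin{equation}\label{eq:lower}
 e_G(L_z,S_z)\ge\sum_j\frac{e_G(L_z,U_j)\,e_G(A_z,U_j)}{|U_j|}-\eta n^{3/2}.
\end{equation}

Let $Y_j$ consist of the vertices of $Y^*$ with at least $\delta|U_j|/(2\sqrt n)$ neighbors in $U_j$. Call $j$ \emph{rich} if $|Y_j|\ge\delta_1n$. Each $y\in Y^*$
sends at most $\delta\sqrt n/2$ edges to the classes $U_j$ with $y\notin Y_j$. Hence $\sum_je_G(Y_j,U_j)\ge\delta^2n^{3/2}/2$. The classes of size less than $C\sqrt n$
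meet at most $qC^2n$ edges. For every other class, Cauchy--Schwarz and (b) give
\[
 e_G(Y_j,U_j)^2\le|Y_j|\bigl(|U_j|^2+C\sqrt n\,|U_j|\bigr)\le2|Y_j||U_j|^2.
\]
For large $n$, it follows that $\sum_j|U_j|\sqrt{2|Y_j|}\ge\delta^2n^{3/2}/3$. The indices that are not rich contribute at most
$\sqrt{2\delta_1}\,n^{3/2}=\delta^2n^{3/2}/6$. Consequently,
\begin{equation}\label{eq:rich}
 \sum_{j\text{ rich}}|U_j|\ge\frac{\delta^2n}{6\sqrt2}\ge\delta_1n.
\end{equation}

Fix a rich $j$. At least $2\delta_2n^{3/2}$ members of $F$ meet $Y_j$. In this subfamily, repeatedly delete the members through any vertex whose degree is positive and
less than $\delta_2\sqrt n$. We are left with a family $F_j$ of at least $\delta_2n^{3/2}$ members, in which every positive degree is at least $\delta_2\sqrt n$. For large
$n$, at least $\delta_2^2n^2/2$ ordered pairs $(f,g)$ of distinct members of $F_j$ have the same vertex in $W$.

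To each of them, assign a pair $(y,z)$ given by (c). Since $F$ is linear, $(y,z)$ and the linking vertex determine $(f,g)$. So we obtain at least $\delta_2^2n^2/4$ different
pairs $(y,z)$. Each has $y\in L_z\cap Y_j$, and also $|A_z\cap Y_j|\ge d_{F_j}(z)\ge\delta_2\sqrt n$. Therefore
\[
 \sum_z|L_z\cap Y_j|\,|A_z\cap Y_j|\ge\tfrac14\delta_2^3n^{5/2}.
\]
Sum \eqref{eq:lower} over $z$, keeping only the rich indices. By the definition of $Y_j$ and \eqref{eq:rich},
\[
 \sum_ze_G(L_z,S_z)\ge\sum_{j\text{ rich}}\frac{\delta^2|U_j|}{4n}\cdot\frac{\delta_2^3n^{5/2}}4-\eta n^{5/2}\ge\eta n^{5/2}.
\]
This contradicts \eqref{eq:upper} for large $n$.
\end{proof}

\subsection{Selecting the graph and the linear hypergraph}
A pair of codegree at least two provides a detour that turns a Berge cycle of length four into a pentagon. We make a random selection in which these detours remain
available. This will give condition (b) above.

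\begin{proof}[Proof of Lemma~\ref{lem:separation}]
Suppose that (i) or (ii) fails for arbitrarily large $n$. In either case we define families $\mathcal F_0,\mathcal G_0\subseteq\mathcal R$. Each member $e$ receives a vertex
$y$ called its \emph{anchor}, some further marked vertices, and possibly a \emph{spare} hyperedge $e^*\in H\setminus\{e\}$.

If (i) fails, let both families consist of the exceptional members of $\mathcal R$. In each member $e$, choose a pair $yt$ of codegree at least two, taking a heavy pair if
there is one. Let $e^*$ contain this pair. At least two cells of $e$ contain neither $y$ nor $t$. Indeed, either $yt$ lies in one of at least three cells, or all $r\ge4$ cells
are single vertices. Mark vertices $w,z$ in two such cells. As a member of $\mathcal F_0$, the hyperedge $e$ has marks $y,w,z,t$. As a member of $\mathcal G_0$, it has marks
$y,u,t$, where $u=w$.

If (ii) fails, let $\mathcal F_0=\mathcal I$ and $\mathcal G_0=\mathcal E$. Choose the anchors so that at least $r^{-2}\sum_vd_{\mathcal E}(v)d_{\mathcal I}(v)$ pairs in
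$\mathcal F_0\times\mathcal G_0$ have a common anchor; a random choice achieves this on average. In each member of $\mathcal F_0$, mark three other vertices $w,z,z'$. In each
member $e$ of $\mathcal G_0$, mark a vertex $u$ outside the cell of $y$, and any third vertex $t$. One of $ty$ and $tu$ is heavy, and we let $e^*$ contain that pair.

In both cases, $\Omega(n^2)$ pairs in $\mathcal F_0\times\mathcal G_0$ have a common anchor. In the first case this follows from Cauchy--Schwarz. The \emph{guards} of $e$ are its
spare hyperedge, if it has one, and the hyperedges of $H\setminus\{e\}$ containing a light pair of $e$. There are at most $r^2k$ guards.

Assign the vertices independently and uniformly to five sets $Y,U,W,Z,R$. Independently, label each hyperedge of $H$ uniformly with $\mathsf F$, $\mathsf G$ or a blank. The marks
of a hyperedge are \emph{in place} if those that occur satisfy
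\[
 y\in Y,\qquad u\in U,\qquad w\in W,\qquad z,z'\in Z,\qquad t\in R.
\]
Select a member of $\mathcal F_0$ if its label is $\mathsf F$, its marks are in place, and its guards are blank. Let $F$ consist of the sets of marks other than $t$ in these
hyperedges. Select members of $\mathcal G_0$ in the same way, using the label $\mathsf G$, and let $G$ consist of their pairs $yu$. Every pair inside a member of $F\cup G$ is light,
and no guard of a selected hyperedge is selected. Thus $F$ is linear, and each selected hyperedge gives a different member of $F\cup G$. In particular, condition (a) holds.

Consider $(e,e')\in\mathcal F_0\times\mathcal G_0$ with a common anchor $y$. Apart from $O(n^{3/2})$ such pairs, $e\ne e'$ and neither is a guard of the other. Then $e\cap e'$ contains
no light pair, so it lies in the cell of $y$ in both hyperedges. The only marks that can lie in this cell are $y$ and $t$. The requirements for selecting $e$ and $e'$ are therefore
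compatible, and both are selected with probability at least $5^{-7}3^{-2-2r^2k}$. Hence we can fix an outcome with
\begin{equation}\label{eq:selected}
 \sum_{y\in Y}d_F(y)d_G(y)=\Omega(n^2).
\end{equation}

Suppose that (b) fails, so that distinct $y,y'\in Y$ are adjacent to both $u$ and $v$. Each member of $F\cup G$ has just one vertex in $Y$, and the members containing $u$ are edges of
$G$. So the cycle $u,y,v,y'$ uses four distinct selected hyperedges. Let $e$ be the one giving $uy$, and let $t\in R$ be its mark. Replace the step $u,y$ by $u,t,y$, using $e^*$ for one
new step and $e$ for the other. Since $t$ is a new vertex and $e^*$ is not selected, this is a pentagon in $H$. Thus (b) holds.

We check (c) first when (i) fails. If two vertices $w,w'$ link $y$ to $z$, then the cycle $y,w,z,w'$ uses four distinct members of $F$, because each member has just one vertex in $W$. The
hyperedge $e$ giving the step $y,w$ has anchor $y$. Replacing that step by $y,t,w$, through $e^*$ and $e$, gives a pentagon. So at most one vertex links $y$ to $z$.

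Now suppose that (ii) fails. Let $f,g,y$ be as in (c), let $w$ be the common vertex of $f$ and $g$, and write $g\cap Z=\{z,z'\}$. If $y$ is linked to each of $z,z'$ by at least three
vertices, choose $w_1\ne w$ linking $y$ to $z$, and then $w_2\notin\{w,w_1\}$ linking $y$ to $z'$. The cycle $y,w_1,z,z',w_2$ uses two members of $F$ through $w_1$, the member $g$ through
$w$, and two members through $w_2$. These are distinct, so we again have a pentagon. Thus (c) holds in both cases, and \eqref{eq:selected} contradicts Proposition~\ref{prop:pentagon}.
\end{proof}

\end{document}
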